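\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{times}
\usepackage{a4wide}
\usepackage{hyperref}

\def \RR {\mathbb R}
\def \cP {\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Polynomial Approximation in $L^2$ of the Double Exponential via Legendre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(P_k)_{k\geq 0}$ be the orthonormal polynomials of the measure $\mu_1(dx)=\frac12 e^{-\abs{x}}dx$. We give a short real-variable proof of the inequality of Bizeul and Klartag,
$$\sum_{k\geq 1}\log^2(e+k)\langle f,P_k\rangle^2\leq C\left(\int_\RR \log^2(e+\abs{x})f^2\,d\mu_1+\int_\RR (f')^2\,d\mu_1\right),$$
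and of its tightness. The Fourier transform and the substitution $t=\tanh(\pi v)$ turn the problem into ordinary polynomial approximation on $[-1,1]$, where Legendre's differential equation suffices. Tightness comes from counting dimensions. A few more lines give the reverse inequality for functions of mean zero, which Bizeul and Klartag conjectured.
\end{abstract}

\section*{Introduction}

Bernstein \cite{Be} asked for which weights on the real line the polynomials are dense. Among the weights $e^{-\abs{x}^\alpha}$ the answer is $\alpha\geq1$. For $\alpha>1$, a function with one derivative can be approximated at a rate which is a power of the degree, by the work of Freud \cite{F} and of Levin and Lubinsky \cite{LL}. At the endpoint $\alpha=1$ the rate is only logarithmic; see Freud, Giroux and Rahman \cite{FGR} and Lubinsky \cite{L}.

Let $\mu_1(dx)=\frac12e^{-\abs{x}}dx$, and let $(P_k)_{k\geq0}$ be the orthonormal basis of $L^2(\mu_1)$ consisting of polynomials with $\deg P_k=k$. For a real number $s\geq 0$, let $\cP_s$ be the space of complex polynomials of degree at most $s$. For a real function $f\in L^2(\mu_1)$ put
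$$f_k=\langle f,P_k\rangle_{L^2(\mu_1)},\qquad E_s(f)=\inf_{P\in\cP_s}\norm{f-P}^2_{L^2(\mu_1)}=\sum_{k>s}f_k^2 .$$
The notation $A\lesssim B$ means that $A\leq CB$ with a universal constant $C$, and $A\simeq B$ means that $A\lesssim B\lesssim A$. Absolute continuity is understood on compact intervals. Our purpose is to give a simple proof of the main theorem of \cite{BK}.

\begin{theorem}[Bizeul--Klartag]\label{thm:main}
Let $f:\RR\to\RR$ be absolutely continuous. Then
\begin{equation}\label{eq:main1}
\sum_{k=1}^\infty\log^2(e+k)f_k^2\lesssim\int_\RR\log^2(e+\abs{x})f^2\,d\mu_1+\int_\RR(f')^2\,d\mu_1
\end{equation}
and
\begin{equation}\label{eq:main2}
\sum_{k=1}^\infty\log^2(e+k)f_k^2\lesssim\int_\RR\log^2(e+\abs{x})(f')^2\,d\mu_1 ,
\end{equation}
where $f\in L^2(\mu_1)$ as soon as either right-hand side is finite. Consequently, for $n\geq2$,
\begin{equation}\label{eq:main3}
E_n(f)\lesssim\frac{1}{\log^2n}\left(\int_\RR\log^2(e+\abs{x})f^2\,d\mu_1+\int_\RR(f')^2\,d\mu_1\right).
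\end{equation}
Both \eqref{eq:main1} and \eqref{eq:main2} are tight: for every positive sequence $a_k\to\infty$ there is a smooth function $f$ with
\begin{equation}\label{eq:tight}
\int_\RR\log^2(e+\abs{x})\big(f^2+(f')^2\big)\,d\mu_1\leq1\qquad\text{and}\qquad\sum_{k=1}^\infty a_k\log^2(e+k)f_k^2=\infty .
\end{equation}
\end{theorem}

The proof in \cite{BK} starts from the generating function of the Meixner--Pollaczek polynomials. It expresses weighted sums of coefficients as area integrals of holomorphic functions, and estimates these through contour shifts and a description of the images of discs under $\arctan$. Tightness is obtained there from a separate analysis of narrow Gaussians. Koehler and Wu \cite{KW} have since treated general sub-exponential measures, also by complex analysis, with bounds in terms of the mass of $\hat f$ at high frequencies.

The argument below uses the Fourier transform of $1/\cosh$, Plancherel's theorem and Legendre's equation. We put $h=f/\cosh(x/2)$, cut $h$ off at $\abs{x}=e^\lambda$, and then cut its Fourier transform off at $\abs{v}=\lambda$. After the substitution $t=\tanh(\pi v)$, what remains is a smooth function on $[-1,1]$, which is well approximated in degree $e^{5\lambda}$. Integrating in $\lambda$, the two discarded tails become the two terms on the right of \eqref{eq:main1}.

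The same change of variables shows that \eqref{eq:main1} can be reversed. This was conjectured in \cite{BK}, with the sum starting at $k=1$. Because of constant functions, one has to include $k=0$ or assume that $\int f\,d\mu_1=0$.

\begin{theorem}\label{thm:reverse}
Let $f\in L^2(\mu_1)$ be such that the sum below is finite. Then $f$ coincides almost everywhere with an absolutely continuous function, and
$$\int_\RR\log^2(e+\abs{x})f^2\,d\mu_1+\int_\RR(f')^2\,d\mu_1\lesssim\sum_{k=0}^\infty\log^2(e+k)f_k^2 .$$
\end{theorem}

Theorem \ref{thm:reverse} is proved in the last section and plays no part in the proof of Theorem \ref{thm:main}.

The ingredients are old. Lemma \ref{lem:bateman} is a form of an identity of Bateman \cite{Ba}. Koelink \cite{K} gives its history and extends it to Jacobi polynomials, and Iserles and Webb \cite{IW} use the correspondence for spectral methods. Replacing $e^{-\abs{x}}$ by a hyperbolic weight and passing to the Fourier side is also the starting point of \cite{BK}, where the weight is $1/\cosh$ rather than our $1/\cosh^2$. Integration over scales and dimension counting are standard in the theory of approximation spaces and of widths \cite{DL}. The integration by parts that leads to \eqref{eq:main2} is a usual proof of the Poincar\'e inequality for $\mu_1$, see \cite{BL}. What appears to be new is the use of Bateman's identity for this problem, in the form of Proposition \ref{prop:jackson}.

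\section{Preliminaries}

We write $\norm{\cdot}_2$ and $\dist$ for the $L^2$ norm and distance with respect to Lebesgue measure, on $\RR$ or on $[-1,1]$. To each $f\in L^2(\mu_1)$ we attach the function
$$h(x)=\frac{f(x)}{\cosh(x/2)} .$$
Since $e^{-\abs{x}}\leq\cosh^{-2}(x/2)\leq4e^{-\abs{x}}$,
\begin{equation}\label{eq:norms}
\norm{h}_2\simeq\norm{f}_{L^2(\mu_1)} .
\end{equation}
We use the unitary Fourier transform $\hat h(v)=(2\pi)^{-1/2}\int_\RR h(x)e^{ixv}dx$, and recall that the transform of $1/\cosh(x/2)$ is $\sqrt{2\pi}/\cosh(\pi v)$.

\subsection{From the line to the interval}

By the substitution $t=\tanh(\pi v)$, the formula
$$Jq(v)=\sqrt\pi\;\frac{q(\tanh\pi v)}{\cosh\pi v}$$
defines a unitary map $J:L^2([-1,1])\to L^2(\RR)$. As $1-t^2=\cosh^{-2}(\pi v)$, the chain rule gives, for $q$ of class $C^1$,
\begin{equation}\label{eq:derivative}
(Jq)'=\pi J\big((1-t^2)q'-tq\big).
\end{equation}

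\begin{lemma}\label{lem:bateman}
The map $f\mapsto\hat h$ sends $\cP_s$ onto $J\cP_s$. Hence, for every $f\in L^2(\mu_1)$,
\begin{equation}\label{eq:transfer}
E_s(f)\simeq\dist(\hat h,J\cP_s)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $(ix)^j/\cosh(x/2)$ is the $j$-th derivative of $\sqrt{2\pi}/\cosh(\pi v)=J(\sqrt2)$. By \eqref{eq:derivative} and induction, it belongs to $J\cP_j$. So $\cP_s$ is mapped injectively into $J\cP_s$, and the two spaces have the same dimension. For \eqref{eq:transfer}, apply \eqref{eq:norms} and Plancherel's theorem to $f-P$, with $P\in\cP_s$.
\end{proof}

\subsection{The Legendre polynomials}

The Legendre polynomials $(L_k)_{k\geq0}$, normalized to be an orthonormal basis of $L^2([-1,1])$, satisfy $((1-t^2)L_k')'=-k(k+1)L_k$; see \cite[Chapter IV]{S}. Let $q\in C^1([-1,1])$ and $q_k=\int_{-1}^1qL_k\,dt$. Integration by parts gives $\int_{-1}^1(1-t^2)q'L_k'\,dt=k(k+1)q_k$. In particular the functions $L_k'/\sqrt{k(k+1)}$, $k\geq1$, are orthonormal for the weight $1-t^2$, and Bessel's inequality reads
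\begin{equation}\label{eq:legendre}
\sum_{k\geq1}k(k+1)\abs{q_k}^2\leq\norm[\big]{\sqrt{1-t^2}\,q'}_2^2 ,
\end{equation}
with equality when $q$ is a polynomial.

\begin{lemma}\label{lem:smooth}
If $\varphi\in C^1(\RR)$ vanishes outside $[-a,a]$, then for all $s>0$,
$$\dist(\varphi,J\cP_s)\leq\frac{e^{\pi a}}{s}\big(\norm{\varphi}_2+\norm{\varphi'}_2\big).$$
\end{lemma}

\begin{proof}
Write $\varphi=Jq$, where $q$ is $C^1$ with compact support in $(-1,1)$. By \eqref{eq:legendre},
$$\dist(\varphi,J\cP_s)=\Big(\sum_{k>s}\abs{q_k}^2\Big)^{1/2}\leq\frac1s\norm[\big]{J\big(\sqrt{1-t^2}\,q'\big)}_2 .$$
By \eqref{eq:derivative},
$$J\big(\sqrt{1-t^2}\,q'\big)=\cosh(\pi v)\,J\big((1-t^2)q'\big)=\frac{\cosh(\pi v)}{\pi}\,\varphi'+\sinh(\pi v)\,\varphi ,$$
and both coefficients are at most $e^{\pi a}$ in absolute value on $[-a,a]$.
\end{proof}

\section{A general estimate}

For $h\in L^2(\RR)$ and $\lambda\geq0$, we measure the tails of $h$ in space and in frequency by
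$$T_\lambda(h)=\int_{\abs{x}>e^\lambda}\abs{h(x)}^2dx+\int_{\abs{v}>\lambda}\abs{\hat h(v)}^2dv .$$

\begin{proposition}\label{prop:jackson}
For every $f\in L^2(\mu_1)$ and $\lambda\geq0$,
$$E_{e^{5\lambda}}(f)\lesssim T_\lambda(h)+e^{-\lambda}\norm{h}_2^2 .$$
\end{proposition}

\begin{proof}
Let $g=h\mathbf 1_{[-e^\lambda,e^\lambda]}$. Then $\hat g$ is smooth, $\norm{\hat g}_2\leq\norm{h}_2$ and $\norm{(\hat g)'}_2=\norm{xg}_2\leq e^\lambda\norm{h}_2$. Take a smooth function $\chi:\RR\to[0,1]$ with $\abs{\chi'}\leq2$, equal to $1$ on $[-\lambda,\lambda]$ and to $0$ outside $[-\lambda-1,\lambda+1]$. Put $\varphi=\chi\hat g$. From $\hat h-\varphi=\chi\,(\hat h-\hat g)+(1-\chi)\hat h$ we get
$$\norm{\hat h-\varphi}_2^2\leq2T_\lambda(h).$$
Moreover $\norm{\varphi}_2+\norm{\varphi'}_2\leq4e^\lambda\norm{h}_2$, so Lemma \ref{lem:smooth} yields
$$\dist(\varphi,J\cP_{e^{5\lambda}})\leq4e^{\pi(\lambda+1)}e^{-4\lambda}\norm{h}_2\lesssim e^{-\lambda/2}\norm{h}_2 .$$
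The claim follows from \eqref{eq:transfer} and the triangle inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Upper bound}

By Fubini's theorem, for any $c>0$,
\begin{align}
\int_0^\infty E_{e^{c\lambda}}(f)\,2\lambda\,d\lambda&=\frac1{c^2}\sum_{k\geq1}\log^2(k)\,f_k^2,\label{eq:fubini1}\\
\int_0^\infty T_\lambda(h)\,2\lambda\,d\lambda&=\int_{\abs{x}>1}\log^2\abs{x}\;h^2\,dx+\int_\RR v^2\abs{\hat h}^2\,dv .\label{eq:fubini2}
\end{align}
Suppose that the right-hand side of \eqref{eq:main1} is finite. Then $h$ is absolutely continuous and
\begin{equation}\label{eq:hprime}
h'+\tfrac12\tanh(x/2)\,h=\frac{f'}{\cosh(x/2)} ,
\end{equation}
so that $\int v^2\abs{\hat h}^2dv=\norm{h'}_2^2\lesssim\int(f^2+(f')^2)\,d\mu_1$. Integrating Proposition \ref{prop:jackson} against $2\lambda\,d\lambda$ therefore gives
$$\sum_{k\geq1}\log^2(k)\,f_k^2\lesssim\int_\RR\log^2(e+\abs{x})f^2\,d\mu_1+\int_\RR(f')^2\,d\mu_1 .$$
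Since $\log^2(e+k)\lesssim1+\log^2k$ and $\sum_k f_k^2=\int f^2d\mu_1$, this proves \eqref{eq:main1}. Inequality \eqref{eq:main3} follows by keeping only the terms with $k>n$.

For \eqref{eq:main2} we may assume that $f(0)=0$, as neither side changes when a constant is added to $f$. On $[0,\infty)$ the weight $w(x)=\log^2(e+x)e^{-x}$ satisfies $-w'/w\geq1-2/e\geq1/4$. Hence, for $R>0$,
$$\frac14\int_0^Rf^2w\leq-\int_0^Rf^2w'\leq2\int_0^Rff'w\leq2\left(\int_0^Rf^2w\right)^{1/2}\left(\int_0^R(f')^2w\right)^{1/2}.$$
Letting $R\to\infty$, and arguing in the same way on the negative half-line, we obtain
$$\int_\RR\log^2(e+\abs{x})f^2\,d\mu_1\leq64\int_\RR\log^2(e+\abs{x})(f')^2\,d\mu_1 .$$
Thus \eqref{eq:main2} follows from \eqref{eq:main1}.

\subsection{Tightness of the bound}

Fix a smooth real function $\psi$ supported in $(0,1)$ with $\int\psi^2dx=2$, and put $\psi_m(x)=e^{x/2}\psi(x-m)$ for integers $m\geq1$. These functions have disjoint supports and norm one in $L^2(\mu_1)$, and $\int(\psi_m')^2d\mu_1$ does not depend on $m$. The real span of $\psi_n,\ldots,\psi_{2n}$ has dimension $n+1$, so it contains a unit vector $g_n$ orthogonal to $P_0,\ldots,P_{n-1}$. This function is supported in $(n,2n+1)$, and
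$$\int_\RR\log^2(e+\abs{x})\big(g_n^2+(g_n')^2\big)\,d\mu_1\lesssim\log^2(e+n).$$
Choose positive integers $n_j$ such that $n_{j+1}>2n_j$ and $a_k\geq j^2$ for all $k\geq n_j$, and define
$$f=\sum_{j\geq1}\frac{g_{n_j}}{j\log(e+n_j)} .$$
The sum is locally finite and its terms have disjoint supports. So $f$ is smooth, and the integral in \eqref{eq:tight} is $\lesssim\sum_j j^{-2}<\infty$. On the other hand, $g_{n_j}$ is a unit vector orthogonal to $P_k$ for $k<n_j$, whence
$$\sum_{k\geq n_j}a_k\log^2(e+k)f_k^2\;\geq\;j^2\log^2(e+n_j)\sum_{k\geq n_j}f_k^2\;\geq\;j^2\log^2(e+n_j)\,\langle f,g_{n_j}\rangle_{L^2(\mu_1)}^2=1 .$$
The tails of the series in \eqref{eq:tight} do not tend to zero, so it diverges. Multiplying $f$ by a small constant completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:reverse}}

We prove a converse to Proposition \ref{prop:jackson}. Let $\lambda\geq0$ and $s=e^{\lambda/2}$, and set
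$$g=\frac{1}{\cosh(x/2)}\sum_{k\leq s}f_kP_k .$$
By \eqref{eq:norms}, $\norm{h-g}_2^2\lesssim E_s(f)$ and $\norm{g}_2\lesssim\norm{h}_2$. By Lemma \ref{lem:bateman}, $\hat g=Jq$ for some $q\in\cP_s$, and $\norm{q}_2=\norm{g}_2$. Formula \eqref{eq:derivative} and the case of equality in \eqref{eq:legendre} give
$$\norm{xg}_2=\norm{(Jq)'}_2=\pi\norm{(1-t^2)q'-tq}_2\lesssim s\norm{h}_2 .$$
The classical bound $L_k^2\leq k+\frac12$ on $[-1,1]$ (see \cite[Section 7.21]{S}) and the Cauchy--Schwarz inequality give $\abs{q}\lesssim s\norm{q}_2$ on $[-1,1]$. Hence
$$\abs{\hat g(v)}\lesssim s\,e^{-\pi\abs{v}}\norm{h}_2\qquad(v\in\RR).$$
These two estimates show that $T_\lambda(g)\lesssim s^2e^{-2\lambda}\norm{h}_2^2=e^{-\lambda}\norm{h}_2^2$. Therefore
$$T_\lambda(h)\leq4\norm{h-g}_2^2+2T_\lambda(g)\lesssim E_{e^{\lambda/2}}(f)+e^{-\lambda}\norm{h}_2^2 .$$
Integrating against $2\lambda\,d\lambda$ and using \eqref{eq:fubini1}, \eqref{eq:fubini2} and \eqref{eq:norms}, we find
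$$\int_\RR\log^2(e+\abs{x})\,h^2\,dx+\int_\RR v^2\abs{\hat h}^2\,dv\lesssim\sum_{k\geq0}\log^2(e+k)f_k^2 .$$
In particular $h$ belongs to the Sobolev space $H^1(\RR)$, so $f$ has an absolutely continuous version. Finally, \eqref{eq:hprime} gives $\int(f')^2d\mu_1\lesssim\norm{h}_2^2+\norm{h'}_2^2$, and the theorem follows. \qed

\end{document}
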